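\documentclass[12pt]{amsart}
\usepackage[left=3cm,top=2.5cm,bottom=2.5cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\err}{\mathsf e}

\title[Melting of discrete $N$-particle crystals]{Sharp melting thresholds for discrete $N$-particle crystals}
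\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuenca and Dołęga discovered that pure Jack measures with $N$ particles crystallize when the Jack parameter $\theta$ is of order $1/N$: the particles leave unit gaps, located at the zeros of a hypergeometric function. We determine the exact range of this phenomenon in the bulk. All gaps converge to the zeros if and only if $\theta\log^2N\to0$, and a given gap converges to its zero if and only if $\theta\log N\to0$. Whenever $\theta\to0$ and $N\theta\to\infty$, the gaps form a local lattice. Its phase is a log-correlated Gaussian field of variance $\frac12\theta\log N$, so beyond the second threshold the crystal breaks into domains of size $e^{O(1/\theta)}$. The transition is universal in the initial condition for the non-intersecting walks of Gorin--Shkolnikov and for two related growth processes.
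\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Random partitions weighted by Jack polynomials are the discrete counterparts of $\beta$-ensembles, with $\beta=2\theta$. For fixed $\theta$, their large-scale behavior parallels that of random matrices. There are laws of large numbers and central limit theorems \cite{BGG,Hua,GoH}, rigidity estimates, and universal edge limits \cite{GuH,HXX}.

\smallskip

A different picture appears in the high temperature regime $\theta\asymp1/N$. Cuenca and Dołęga proved a law of large numbers in this regime \cite{CD1} and then computed the limits of the \emph{pure Jack measures} \cite{CD2}. They found a crystal: the particles fill a sequence of intervals, separated by unit gaps that sit at the zeros of an explicit special function. Related staircase limit shapes were found in \cite{DS,CDM}. These results leave open the range $1/N\ll\theta\ll1$, and with it the basic question about the phenomenon. \emph{For which temperatures does the crystal exist, and how does it disappear?}

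\smallskip

We answer this question in the bulk. The crystal survives far beyond the regime where it was discovered, and it is lost in two steps:
\begin{center}
\begin{tabular}{c|l}
$\theta\ll\log^{-2}N$ & perfect crystal: every gap is at its zero\\
$\log^{-2}N\lesssim\theta\ll\log^{-1}N$ & a typical gap is at its zero, but some are not\\
$\theta\asymp\log^{-1}N$ & the crystal is displaced by a Gaussian of order one\\
$\log^{-1}N\ll\theta\ll1$ & only local order remains, with a uniform phase
\end{tabular}
\end{center}
Order is lost as $\theta$ \emph{increases}, because the gaps are the columns of the partition, and these have inverse temperature $1/\theta$.

\smallskip

To our knowledge, neither threshold was known for any discrete ensemble. The closest results concern other models or fixed temperature. Logarithmic variance of counting functions at fixed temperature goes back to \cite{Gus,BS,Kil}. Ameur, Marceca and Romero \cite{AMR} showed that $\beta\asymp\log N$ is the threshold for a different kind of order in the continuous Gaussian ensemble, namely equidistribution in the sense of Beurling--Landau. Continuous log-gases with $1/N\ll\beta\ll1$ are studied in \cite{DLP}; at small scales they are Poissonian, in contrast with what happens here.

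\subsection{The phase diagram of the pure Jack measures}

Let $\theta\in(0,1]$ and $\gamma:=N\theta$. A partition $\la$ of length at most $N$ has particles $\la_i-\theta(i-1)$, $1\le i\le N$. Put
\[
\ell_k:=\theta\la'_k-k+1\quad(k\ge1),\qquad \ell_0:=\gamma+1,
\]
where $\la'$ is the conjugate partition. The particles with $\la_i=k$ fill the interval $(1-\ell_k,-\ell_{k+1}]$ with mesh $\theta$. So the unit gaps $(-\ell_k,1-\ell_k)$ are present in every configuration. Crystallization is the statement that their positions are deterministic.

The three families are encoded by a polynomial $\phi(z)=az^2+bz+\phi(0)$, and each has an entire function $F^*_T$:
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
&\phi(z)&a&\Gamma(z)F_T^*(z)\\ \hline
\text{Plancherel}&\gamma-z&0&{}_1F_1(\gamma;z;-T)\\
\text{alpha}&(\gamma-z)(\eta-z)&1&{}_2F_1(\gamma,\eta;z;-T)\\
\text{beta}&(\gamma-z)(M+z)&-1&{}_2F_1(\gamma,-M;z;T)
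\end{array}
\end{equation}
Here $\eta\in\theta\Z_{\ge1}$, $M\in\Z_{\ge1}$, $T>0$ and $1+aT>0$. The pure Jack measure is
\begin{equation}\label{pure}
\PP_T(\la)\propto\Big(\frac{T}{1+aT}\Big)^{|\la|}\prod_{(i,j)\in\la}
\frac{\phi(\theta(i-1)-j+1)}{(\la_i-j+\theta(\la'_j-i)+\theta)(\la_i-j+\theta(\la_j'-i)+1)}.
\end{equation}
In the notation of \cite{CD2}, $T$ equals $\eta$, $c/(1-c)$ and $c$, respectively. The zeros of $F_T^*$ are real (Proposition~\ref{prop:mean}), and we denote them by $\ell_1^*>\ell_2^*>\cdots$.

Consider the regime
\begin{equation}\label{regime}
\theta\to0,\qquad\gamma=N\theta\to\infty.
\end{equation}
In the Plancherel case, assume that $T/\gamma$ has a finite positive limit. In the other cases, fix $T$ and assume the same of $\eta/\gamma$ or $M/\gamma$. The \emph{bulk} is the interval $|x-bT|<2\sqrt{T(1+aT)\phi(0)}$. After division by $\gamma$ it converges to an open interval. Fix a compact subinterval $I_0$ of this limit, of positive length, and let $I:=\gamma I_0$. For $x\in I$ define $\kappa=\kappa(x)\in(0,\pi)$ by
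\begin{equation}\label{kappa}
\cos\kappa=\frac{x+T\phi'(x)}{2\sqrt{T(1+aT)\phi(x)}}.
\end{equation}
Finally, let $k=k(x):=\#\{j\ge1:\ell_j>x\}$ and $k^*=k^*(x):=\#\{j\ge1:\ell_j^*>x\}$.

\begin{theorem}\label{thm:pure}
Let $\la$ have law \eqref{pure}, and let $x=x_N\in I$. In the regime \eqref{regime}:
\begin{enumerate}
\item For each fixed $j\in\Z$, $\ \ell_{k+j}-\ell_k+j\pi/\kappa\to0$ in probability.
\item $\max\{|\ell_j-\ell_j^*|:\ell_j^*\in I\}\to0$ in probability if and only if $\theta\log^2N\to0$.
\item $\ell_{k^*}-\ell^*_{k^*}\to0$ in probability if and only if $\theta\log N\to0$. If $\theta\log N\to c<\infty$, then $\kappa(\ell_{k^*}-\ell^*_{k^*})$ converges in law to $\mathcal N(0,c/2)$.
\item If $\theta\log N\to\infty$, then $\kappa(\ell_k-x)$ converges in law to the uniform distribution on $[0,\pi]$, and $(k-k^*)/\sqrt{\theta\log N}$ converges in law to $\mathcal N(0,1/(2\pi^2))$.
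\end{enumerate}
\end{theorem}

The remaining case of bounded $\gamma$ is the one treated in \cite{CD2}. We recover it in Remark~\ref{rem:lln}.

\subsection{Universality for non-intersecting random walks}

The measure \eqref{pure} is the law at time $T$ of a growth process started from the empty partition. In the Plancherel case this is the process of Gorin--Shkolnikov \cite{GS}. Our main result, Theorem~\ref{thm:main}, allows an \emph{arbitrary} initial partition. The hypergeometric function is then replaced by the solution of a linear difference equation. Near any regular point, the gaps form a lattice, whose displacement is measured by the \emph{phase}
\begin{equation}\label{psi}
\Psi(x):=\pi(k-k^*)+\kappa\,(\ell_k-\ell^*_{k^*}).
\end{equation}
We prove that
\[
\E\exp\Big(\mathrm i\sum_j\xi_j\Psi(x_j)\Big)=\exp\Big(-\frac\theta4\sum_{i,j}\xi_i\xi_j\log\frac{\Lambda}{1+|x_i-x_j|}\Big)+o(1),
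\]
where $\Lambda\to\infty$ is a length scale, of order $\gamma$ for the pure Jack measures. For those measures, the $n$-th harmonic of the crystal is therefore damped by the factor $\E e^{2\mathrm in\Psi}=N^{-n^2\theta}+o(1)$. Two points at distance $d$ have asymptotically the same phase exactly when $\theta\log(1+d)\to0$.

\smallskip

The proof uses an entire function with zeros $\ell_k$, whose drift is exactly linear (Section~\ref{sec:growth}). We follow it along the characteristics of the complex Burgers equation, in the spirit of \cite{HL,Hua,GoH,HXX}. We need an estimate that holds down to distance $O(1)$ from the real axis with no logarithmic loss, uniformly in $\theta$ (Section~\ref{sec:local}). A Liouville theorem then forces the local lattice (Section~\ref{sec:crystal}), and the phase is identified with a martingale (Section~\ref{sec:phase}). We do not treat the edges of the bulk, or discrete $\beta$-ensembles with general potentials.

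\section{Growth processes and the gap function}\label{sec:growth}

We write $\C^+$ for the upper half-plane and $y=\Im z$.

\subsection{The gap function}

Let $\cF$ be the class of functions
\[
F(z)=\frac1{\Gamma(z)}\prod_{k\ge1}\frac{z-\ell_k}{z+k-1},\qquad \ell_k=h_k-k+1,
\]
where $\gamma\ge h_1\ge h_2\ge\dots\ge0$ and $\sum h_k<\infty$. Such an $F$ is entire. Its zeros are the $\ell_k$, and $\ell_k-\ell_{k+1}\ge1$. For real $z>\gamma$ we have $0<\Gamma(z)F(z)\le1$. The formula
\[
F(z)=\frac{1}{\Gamma(z+n)}\prod_{k\le n}(z-\ell_k)\prod_{k>n}\Big(1-\frac{h_k}{z+k-1}\Big)
\]
shows that $\cF$ is locally uniformly bounded, because the last product has modulus at most $1$ when $\Re z+n\ge\gamma$. It also shows that the subset $\sum h_k\le R$ is compact, and that convergence in this subset is equivalent to convergence of each $\ell_k$.

We use the branch of $\log F$ on $\C^+$ that is real on $(\gamma,\infty)$. Its imaginary part has boundary values $\pi\,\#\{k:\ell_k>u\}$ at real points $u$ that are not zeros. Put
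\[
m:=F'/F,\qquad \log K(z):=\log F(z+1)-\log F(z)=\int_0^1m(z+s)\,ds.
\]

\begin{lemma}\label{lem:basic}
For $F\in\cF$, the modulus $|F(u+\mathrm iy)|$ increases with $|y|$, and $-\pi\le\Im\log K\le0$ on $\C^+$. For $y\ge1$, with absolute constants,
\[
m'=O(y^{-1}),\qquad(\log K)'=O(y^{-1}),\qquad m=\log K-\tfrac12(\log K)'+O(y^{-2}).
\]
\end{lemma}
\begin{proof}
We have $\Im m=-\sum_k y|z-\ell_k|^{-2}$ and $m'=-\sum_k(z-\ell_k)^{-2}$. The first formula gives the first two claims, since the intervals $(\ell_k-1,\ell_k)$ are disjoint. The second gives $m'=O(y^{-1})$ and $m''=O(y^{-2})$, and Taylor's formula finishes the proof.
\end{proof}

\subsection{The growth processes}

The \emph{gap function} $F_\la\in\cF$ of a partition corresponds to $h_k=\theta\la_k'$. For $n\ge\la_1$,
\[
K_\la(z)=\frac{\prod_{k\le n}(z-\ell_k+1)}{\prod_{k\le n+1}(z-\ell_k)}=\sum_k\frac{p_k}{z-\ell_k}.
\]
By interlacing, $p_k\ge0$, and $p_k>0$ exactly when a box can be added to column $k$. Expansion at infinity gives
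\begin{equation}\label{moments}
\sum p_k=1,\qquad\sum p_k\ell_k=0,\qquad\sum p_k\ell_k^2=\theta|\la|.
\end{equation}
Kerov \cite{Ker} proved that $p_k$ is the coefficient of $P_{\la+\square}$ in $P_{(1)}P_\la$, multiplied by the ratio of the Plancherel specializations of $P_{\la+\square}$ and $P_\la$. He also proved that the chain with transition probabilities $p_k$, started from $\emptyset$, is at $\la$ after $n=|\la|$ steps with probability $n!\,\theta^n/\mathsf H(\la)$. Here $\mathsf H(\la)$ is the product of the denominators in \eqref{pure}.

Call $\la$ \emph{admissible} if $\la'_1\le N$ and, in addition, $\theta\la_1'\le\eta$ in the alpha case and $\la_1\le M$ in the beta case.

\begin{definition}
The \textbf{growth process} $\la(t)$, defined for $t\ge0$ with $1+at>0$, starts from a deterministic admissible partition. It adds a box to column $k$ at rate
$\phi(\ell_k)p_k/(\theta(1+at))$.
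\end{definition}

The rates are nonnegative, and they vanish for moves that destroy admissibility. By \eqref{moments}, the total rate is $(\phi(0)+a\theta|\la|)/(\theta(1+at))$. So there is no explosion, and $\E\,\theta|\la(t)|=(1+at)\theta|\la(0)|+t\phi(0)$. In the Plancherel case, the rate equals the Pieri coefficient times $P_{\la+\square}(1^N)/P_\la(1^N)$, so this is the process of \cite{GS} at time $t/\theta$. For $\theta=1$, chains with quadratic rates of this kind appear in \cite{BO}.

\begin{lemma}\label{lem:law}
If $\la(0)=\emptyset$, then $\la(T)$ has law \eqref{pure}.
\end{lemma}
\begin{proof}
A box $(i,j)$ is added at $\ell_j=\theta(i-1)-j+1$, and the total rate depends only on $|\la|$ and $t$. By Kerov's theorem, $\PP(\la(t)=\la)$ therefore equals
\[
g_n(t)\,\frac{n!\,\theta^n}{\mathsf H(\la)}\prod_{(i,j)\in\la}\phi(\theta(i-1)-j+1),\qquad n=|\la|,
\]
where $\theta(1+at)g_n'=g_{n-1}-(\phi(0)+a\theta n)g_n$. The solution is $g_n=\frac{g_0}{n!}\big(\frac{t}{\theta(1+at)}\big)^n$.
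\end{proof}

Write $F_t,K_t,m_t$ for the functions attached to $\la(t)$, and define
\[
\nu_t:=\sum_k\frac{\phi(\ell_k)p_k}{1+at}\,\delta_{\ell_k},\qquad G_t(z):=\int\frac{\nu_t(d\ell)}{z-\ell},\qquad U_t:=\frac{\phi K_t}{1+at}.
\]
By \eqref{moments},
\begin{equation}\label{UG}
U_t(z)=G_t(z)+\frac{az+b}{1+at}.
\end{equation}
Jumps occur with intensity $\theta^{-1}\nu_t(d\ell)\,dt$, and a jump at $\ell$ multiplies $F(z)$ by $1-\theta/(z-\ell)$. So $F_t$ has drift $-G_tF_t$. By \eqref{UG} this drift is linear in $F_t$, and $F_t^*:=\E F_t$ solves
\begin{equation}\label{linear}
(1+at)\,\partial_tF^*_t(z)=-\phi(z)F_t^*(z+1)+(az+b)F_t^*(z).
\end{equation}
Taking expectations is justified by the local boundedness of $\cF$.

\subsection{The deterministic crystal}

\begin{proposition}\label{prop:mean}
\begin{enumerate}
\item $F^*_t$ is the only entire solution of \eqref{linear} with initial value $F_0$ for which $\Gamma(z)F_t^*(z)$ is bounded on $z\ge\gamma+1$, locally uniformly in $t$. If $\la(0)=\emptyset$, it is given by \eqref{table}.
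\item If $\theta\to0$ while $\phi$, $\theta|\la(0)|$, $t$ and $(1+at)^{-1}$ stay bounded, then $F_t-F_t^*\to0$ locally uniformly, in probability.
\item $F_t^*\in\cF$, and $G_t^*:=-\partial_t\log F^*_t$ is the Stieltjes transform of a finite positive measure.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that uniformly bounded functions $u_j\ge0$, $j\ge0$, satisfy
\begin{equation}\label{picard}
u_j(t)\le C(j+1)\int_0^t(u_j+u_{j+1})\,ds.
\end{equation}
After $n$ iterations, $u_j(t)=O\big((2Ct)^n\binom{j+n}{n}\big)$. So all $u_j$ vanish for $2Ct<1$, and then on every later interval by repetition. The difference of two solutions of \eqref{linear}, multiplied by $\Gamma$ and evaluated at $z+j$, satisfies \eqref{picard} in absolute value. This gives uniqueness.

The functions in \eqref{table} are $\sum_n\frac{(-t)^n}{n!\,\Gamma(z+n)}\prod_{j<n}\phi(-j)$, continued analytically in $t$ in the alpha case. They solve \eqref{linear} because
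\[
-\phi(-n)+an(z+n)=-\phi(z)+(az+b)(z+n).
\]
By Euler's integral, $\Gamma(z)$ times this function is the mean of $e^{-tB}$, $(1+tB)^{-\eta}$ or $(1-tB)^M$, where $B$ has the beta law with parameters $\gamma$ and $z-\gamma$. So it is bounded by $1$. This proves (1).

For real $z\ge\gamma+1$, the martingale part of $\Gamma(z)F_t(z)$ has variance at most $\theta\int_0^t\E\nu_s(\R)\,ds=O(\theta)$. By the reverse Fatou lemma,
\[
u_j(t):=\limsup\ \sup_{s\le t}\E\big|\Gamma(z+j)(F_s-F_s^*)(z+j)\big|
\]
satisfies \eqref{picard}, so it vanishes. Vitali's theorem gives (2).

For (3), replace $\theta,N,\la'(0)$ by $\theta/n,nN,n\la'(0)$. This changes neither $\phi$ nor $F_0$, and so by (1) it does not change $F^*_t$. As $n\to\infty$, the quantities $\sum h_k$ and $\nu_t(\R)$ are tight. By (2), $F_t^*$ is a limit of gap functions for which both are bounded. Both claims pass to this limit, in view of \eqref{UG} and \eqref{linear}.
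\end{proof}

Objects attached to $F^*$ carry a star; in particular, its zeros are $\ell^*_k$.

\begin{remark}\label{rem:lln}
For $\la(0)=\emptyset$, the exact identity $\E F_T=F_T^*$ is implicit in the use of shifted Jack polynomials in \cite[Sec.~4]{CD2}. If $N\theta$ converges, part (2) shows that the empirical measures converge to the density $\frac1\gamma\sum_{k\ge0}\mathbf 1_{[1-\ell^*_k,\,-\ell^*_{k+1}]}$, with $\ell_0^*=\gamma+1$. This recovers the crystallization of \cite[Sec.~7]{CD2}, without the assumption on eigenvalues made there in the alpha case. Our formula differs from the printed ones in two details. In all three cases $\ell_k^*=1-k+o(1)$, and in the beta case the interval $[1-\ell_M^*,M]$ is included.
\end{remark}

\begin{lemma}\label{lem:ito}
For $y\ge2$ there are martingales $X_t(z)$ and $Y_t(z)$, holomorphic in $z$, such that
\begin{align}
d\log F_t&=\big[-G_t+\tfrac\theta2G_t'+O(\theta^2|\Im G_t|y^{-2})\big]dt+dX_t,\label{itoF}\\
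d\log U_t&=\big[-U_t'+O(|\Im G_t|y^{-2})\big]dt+dY_t.\label{itoU}
\end{align}
A jump at $\ell$ changes $X$ by $-\theta/(z-\ell)+O(\theta^2|z-\ell|^{-2})$, and changes $Y$ by $O(\theta y^{-2})$. The predictable brackets satisfy
\[
d\langle X,\bar X\rangle\le C\theta|\Im G_t|y^{-1}dt,\qquad d\langle Y,\bar Y\rangle\le C\theta|\Im G_t|y^{-3}dt.
\]
The same equations hold for $F^*$, with $\theta=0$ and no martingales.
\end{lemma}
\begin{proof}
We use $\int|z-\ell|^{-2}\nu_t(d\ell)=|\Im G_t|/y$ throughout. The jump of $\log F$ is $\log(1-\theta/(z-\ell))$, which gives \eqref{itoF}. The jump of $\log K$ is
\[
\int_0^1\!\!\int_0^\theta\frac{dr\,ds}{(z+s-r-\ell)^2}=\frac{\theta}{(z-\ell)^2}+O\Big(\frac{\theta}{y|z-\ell|^2}\Big).
\]
So $\log U$ has drift $-G_t'-a/(1+at)+O(|\Im G_t|y^{-2})$, and \eqref{UG} gives \eqref{itoU}. For $F^*$, use $\partial_t\log K^*=G^*(z)-G^*(z+1)$ and Proposition~\ref{prop:mean}(3).
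\end{proof}

\section{The main theorem and the local law}\label{sec:local}

\subsection{Regular points and the statement of the theorem}

The leading part of \eqref{itoU} is the Burgers equation $\partial_tU=-UU'$. Its characteristics are the lines
\[
z_t(w):=w+tU_0(w).
\]

\begin{definition}\label{def:regular}
Let $\delta\in(0,1)$ and $w_0\in\C^+$. Put $v:=U_0(w_0)$ and $\Lambda:=\Im w_0$. Suppose that $x:=z_T(w_0)$ is real for some $T>0$. We call $(T,x)$ \textbf{$\delta$-regular} if
\begin{enumerate}
\item $\delta\le1+aT\le1/\delta$ and $|\Im v|\ge\delta|v|$;
\item $|1+tU_0'(w_0)|\ge\delta$ for $0\le t\le T$;
\item $x$ is at distance at least $\delta\Lambda$ from the roots of $\phi$.
\end{enumerate}
We define $\kappa\in(0,\pi)$ by $v=|v|e^{-\mathrm i\kappa}$.
\end{definition}

These conditions keep $x$ away from edges and cusps. They allow mesoscopic times, for which $\Lambda\ll\gamma$. We check them in the main examples in Section~\ref{sec:examples}. By Lemma~\ref{lem:geometry} below, all real points $x'$ with $|x'-x|\le\rho_0\Lambda$ are $\delta/2$-regular at time $T$, for some $\rho_0=\rho_0(\delta)$. So $\kappa(x')$ is defined. We define $k$, $k^*$ and $\Psi$ as in the introduction, from the zeros of $F_T$ and $F_T^*$.

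\begin{theorem}\label{thm:main}
Fix $\delta$ and $\rho\in(0,\rho_0]$. Consider any sequence of growth processes, with arbitrary initial partitions, and of $\delta$-regular points $(T,x)$, such that $\theta\to0$ and $\Lambda\to\infty$. Let $J:=[x-\rho\Lambda,x+\rho\Lambda]$.
\begin{enumerate}
\item For each fixed $j\in\Z$, at the point $x$, we have $\ell_{k+j}-\ell_k+j\pi/\kappa\to0$ in probability and $\ell^*_{k^*+j}-\ell^*_{k^*}+j\pi/\kappa\to0$.
\item For fixed $q$, uniformly over $x_1,\dots,x_q\in J$ and bounded $\xi\in\R^q$,
\[
\E\exp\Big(\mathrm i\sum_j\xi_j\Psi(x_j)\Big)=\exp\Big(-\frac\theta4\sum_{i,j}\xi_i\xi_j\log\frac{\Lambda}{1+|x_i-x_j|}\Big)+o(1).
\]
\item $\max\{|\ell_j-\ell_j^*|:\ell_j^*\in J\}\to0$ in probability if and only if $\theta\log^2\Lambda\to0$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary lemmas}

From now on, $c$ and $C$ denote positive constants that depend only on $\delta$, unless stated otherwise. Write $z_t:=z_t(w_0)$ and $y_t:=\Im z_t=\Lambda(1-t/T)$. Since $T|\Im v|=\Lambda$,
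\begin{equation}\label{scales}
|v|\,dt\asymp|dy_t|,\qquad\frac{|v|}\Lambda\asymp\frac1T,\qquad\frac{|a|}{1+at}\le\frac CT.
\end{equation}

\begin{lemma}\label{lem:geometry}
There are $r,\rho_0>0$, depending only on $\delta$, with the following properties.
\begin{enumerate}
\item On the disc $|w-w_0|\le4r\Lambda$, we have $|U_0'|\le C/T$ and $|U_0-v|\le|v|/2$. For $0\le t\le(1+r)T$, the map $z_t$ is bi-Lipschitz on this disc, with constants $\delta/2$ and $C$.
\item If $t\le T$ and $|w-w_0|\le4ry_t$, then $|z_t(w)-z_t|\le y_t/2$.
\item If $\Im z\ge0$ and $d:=|z-x|+|v||t-T|\le\rho_0\Lambda$, then $z=z_t(w)$ for some $w$ with $|w-w_0|\le Cd$. This characteristic meets the real axis at a $\delta/2$-regular point. Its values of $v$ and $\Lambda$ differ from those of $w_0$ by factors $1+O(d/\Lambda)$ of modulus in $[1/2,2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{UG} and \eqref{scales}, $|\Im G_0(w_0)|\le C|v|$. By Harnack's inequality, the same holds for $|w-w_0|\le\Lambda/2$. A Stieltjes transform satisfies $|G'|\le|\Im G|/y$ and $|G''|\le2|\Im G|/y^2$. Hence $|U_0'|\le C/T$ and $|U_0''|\le C/(T\Lambda)$ on this disc. For small $r$, it follows that $|z_t'(w_0)|\ge3\delta/4$ and $|z_t'(w)-z_t'(w_0)|\le\delta/4$ in the range of (1). This proves (1) and, after decreasing $r$, also (2). Part (3) follows from the inverse function theorem and the same bounds.
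\end{proof}

We use Bernstein's inequality for martingales \cite{DZ}. If a complex martingale $W$ has $W_0=0$, jumps at most $j_0$, and predictable bracket at most $V$, then
\begin{equation}\label{bernstein}
\PP\big(\sup\nolimits_t|W_t|\ge u\big)\le C\exp\big(-cu^2/(V+j_0u)\big).
\end{equation}

\begin{lemma}\label{lem:holo}
Let $W_t(w)$ be holomorphic in $w$ on a disc, and satisfy these hypotheses for each $w$. Then \eqref{bernstein} holds, with other absolute constants, for the supremum over $t$ and over the concentric disc of half the radius.
\end{lemma}
\begin{proof}
By Cauchy's formula, this supremum is at most three times the average of $\sup_t|W_t(w)|$ over an intermediate circle. The function $\psi(u)=\exp(c'u^2/(V+j_0u))$ is convex and increasing. For small $c'$, \eqref{bernstein} gives $\E\psi(\sup_t|W_t(w)|)\le C$. Apply Jensen's and Markov's inequalities.
\end{proof}

\subsection{The local law}

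Let $\cD_t$ be the closed disc $|w-w_0|\le ry_t$. These discs shrink with time. Define
\[
\cE_t(w):=\log U_t(z_t(w))-\log U_0(w),\qquad\err(y):=y^{-1}+\theta^{1/8}y^{-3/4}.
\]

\begin{proposition}\label{prop:local}
There are $C_*$ and $L_0$, depending only on $\delta$, such that for all $\theta\le1$ and $\Lambda\ge L_0$ the stopping time
\[
\sigma:=\inf\big\{t:\ y_t\ge L_0,\ \sup\nolimits_{\cD_t}|\cE_t|>C_*\,\err(y_t)\big\}
\]
satisfies $\PP(\sigma<\infty)\le C\exp(-c\theta^{-3/4})$. Moreover, $\sup_{\cD_t}|\cE_t^*|\le C_*/y_t$ whenever $y_t\ge L_0$.
\end{proposition}
\begin{proof}
We will take $L_0\ge4$ to be a power of $2$ with $C_*\err(L_0)\le1$. Constants in this proof do not depend on $C_*$ or $L_0$. For $t<\sigma$ we have $|U_t(z_t)|\le C|v|$. By \eqref{UG}, Harnack's inequality and Lemma~\ref{lem:geometry}(2),
\begin{equation}\label{ImG}
|\Im G_t(z_t(w))|\le C|v|\qquad\text{for }|w-w_0|\le4ry_t.
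\end{equation}
Let $Y_t(w)$ now denote the martingale part of $\cE_t(w)$. By \eqref{itoU},
\begin{equation}\label{dE}
d\cE_t(w)=\Big[-U_0(w)\big(e^{\cE_t}-1\big)\frac{\partial_w\cE_t+U_0'/U_0}{z_t'(w)}+O(|v|y_t^{-2})\Big]dt+dY_t(w).
\end{equation}

\emph{The martingale.} Let $L_0\le2^j\le\Lambda$. Stop $Y$ at $\sigma$ or when $y_t=2^j$, whichever comes first. On the disc $|w-w_0|\le4r2^j$, its jumps and bracket are $O(\theta4^{-j})$, by Lemma~\ref{lem:ito}, \eqref{scales} and \eqref{ImG}. By Lemma~\ref{lem:holo}, it stays below $\theta^{1/8}2^{-3j/4}$ on the disc of radius $2r2^j$, except with probability $C\exp(-c\theta^{-3/4}2^{j/2})$. Sum over $j$. Outside an event of probability $C\exp(-c\theta^{-3/4})$,
\[
|Y_t(w)|\le C\err(y_t)\qquad\text{for }t\le\sigma,\ y_t\ge L_0,\ w\in\cD_t.
\]
We show that $\sigma=\infty$ when this holds.

\emph{The nonlinear term.} Fix $t\le\sigma$ and $w\in\cD_t$. Write $y=y_t$ and $\alpha=C_*\err(y)\le1$. For $s<t$, the point $w$ is at distance at least $r(y_s-y)$ from the boundary of $\cD_s$. Cauchy's estimate and Lemma~\ref{lem:basic} give
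\[
|\partial_w\cE_s(w)|\le C\min\Big\{\frac{C_*\err(y_s)}{y_s-y},\frac1{y_s}\Big\}.
\]
We use the second bound for $y_s\le(1+\alpha)y$ and the first one otherwise. Since $C_*\err(u)\le\alpha(y/u)^{3/4}$ for $u\ge y$,
\[
\int_0^t|v||\cE_s||\partial_w\cE_s|\,ds\le C\alpha^2+C\alpha^2\int_{(1+\alpha)y}^\infty\Big(\frac yu\Big)^{3/2}\frac{du}{u-y}\le C\alpha^2\log\frac3\alpha.
\]

\emph{Conclusion.} Since $|U_0'|\le C/T$, equation \eqref{dE} now gives
\[
|\cE_t(w)|\le C\err(y)+C\alpha^2\log\frac3\alpha+\frac CT\int_0^t|\cE_s(w)|\,ds.
\]
This also holds at all earlier times, and the first two terms increase with $t$. By Gronwall's inequality, $|\cE_t(w)|\le C_1\err(y)+C_1\alpha^2\log(3/\alpha)$. Choose $C_*=4C_1$, and then $L_0$ so large that $C_1\alpha\log(3/\alpha)\le1/4$ for $y\ge L_0$. Then $\sup_{\cD_t}|\cE_t|\le\alpha/2$. At $t=\sigma$ this contradicts right-continuity, so $\sigma=\infty$. The proof for $F^*$ is the same, with $\theta=0$.
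\end{proof}

By Cauchy's estimate and \eqref{UG}, the following hold for $t<\sigma$, $y_t\ge L_0$ and $|w-w_0|\le ry_t/2$. They also hold for $F^*$.
\begin{equation}\label{deriv}
|\cE_t|\le Cy_t^{-3/4},\qquad|\partial_w\cE_t|\le Cy_t^{-7/4},\qquad|G_t'(z_t(w))|\le C|v|\big(y_t^{-7/4}+\Lambda^{-1}\big).
\end{equation}

\section{Local crystallization}\label{sec:crystal}

\subsection{A Liouville theorem}

\begin{lemma}\label{lem:liouville}
Let $\kappa\in(0,\pi)$. Let $f_s(z)$, $s\le0$, be nonzero entire functions that are real on $\R$, with $|f_s(u+\mathrm iy)|$ nondecreasing in $|y|$. Suppose that
\[
\partial_sf_s(z)=\cos\kappa\,f_s(z)-f_s(z+1),
\]
and that $|f_s'/f_s+\mathrm i\kappa|\le C/y$ for all $s\le0$ and $y\ge y_0$. Then, for some real constants $c_0$ and $u_0$,
\[
f_s(z)=c_0\sin\big(\kappa(z-u_0)-s\sin\kappa\big).
\]
\end{lemma}
\begin{proof}
Monotonicity implies that $f_s$ has no zeros in $\C^+$. On $y\ge y_0$, both the $z$-derivative and the $s$-derivative of $\log f_s(z)+\mathrm i\kappa z-\mathrm is\sin\kappa$ are $O(1/y)$. Integrate along a path that rises to height $y_0+|z|+|s|$, moves across in space and time, and comes down. Together with monotonicity and reality, this gives
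\[
|f_s(z)|\le C(2+|z|+|s|)^Ce^{\kappa|y|}\qquad(z\in\C,\ s\le0).
\]
By the Paley--Wiener--Schwartz theorem \cite[Thm.~7.3.1]{Hor}, $f_s(z)=\langle\mu_s,e^{\mathrm i\xi z}\rangle$ for distributions $\mu_s$ supported in $[-\kappa,\kappa]$. They have a fixed finite order, and their norms grow polynomially in $|s|$. The equation gives
\[
\mu_0=\exp\big(|s|(\cos\kappa-e^{\mathrm i\xi})\big)\,\mu_s.
\]
On compact subsets of $(-\kappa,\kappa)$, the multiplier and its derivatives decay exponentially as $s\to-\infty$. So $\mu_0$ is supported at $\pm\kappa$. Hence
\[
f_s(z)=P_s(z)e^{-\mathrm i\kappa z+\mathrm is\sin\kappa}+\overline{P_s(\bar z)}\,e^{\mathrm i\kappa z-\mathrm is\sin\kappa},
\]
where $P_s=\exp\big(|s|e^{-\mathrm i\kappa}(e^{\partial}-1)\big)P_0$ and $P_0$ is a polynomial, say of degree $d$.

As $s\to-\infty$, the functions $|s|^{-d}f_s(|s|\zeta)e^{\mathrm i\kappa|s|\zeta-\mathrm is\sin\kappa}$ converge locally uniformly on $\C^+$ to a nonzero multiple of $(\zeta+e^{-\mathrm i\kappa})^d$. They have no zeros there, while $-e^{-\mathrm i\kappa}\in\C^+$. By Hurwitz's theorem, $d=0$.
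\end{proof}

\subsection{The local lattice}

At a regular point $(T,x)$ define
\[
\Phi:=\pi(k-\tfrac12)+\kappa(\ell_k-x),
\]
and define $\Phi^*$ in the same way from $F^*_T$. Then $\Psi=\Phi-\Phi^*$.

\begin{proposition}\label{prop:crystal}
Fix $\varepsilon,R>0$. If $\theta$ is small enough and $\Lambda$ is large enough, depending only on $\delta,\varepsilon,R$, then the following hold with probability at least $1-\exp(-\theta^{-2/3})$.
\begin{enumerate}
\item $0<\ell_k-x\le\pi/\kappa+\varepsilon$, and $|\ell_{k+j}-\ell_k+j\pi/\kappa|\le\varepsilon$ for $|j|\le R$.
\item For $-R\le s\le0$, $|z|\le R$ and $y\ge3$,
\[
\big|\Im\log F_{T+s/|v|}(x+z)-\Phi+\kappa\Re z-s\sin\kappa\big|\le\varepsilon+2e^{-2\kappa y}.
\]
\end{enumerate}
The same statements hold for $F^*$.
\end{proposition}
\begin{proof}
Write $t=T+s/|v|$. Let $C$ and $L_0$ be constants that are valid for $\delta/2$-regular points. For $n\ge4L_0$, let $\Omega_n$ be the event on which the following hold for $-n\le s\le0$ and $|z|\le n$:
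\begin{align*}
|U_t(x+z)/v-1|&\le C/y+1/n\qquad(y\ge2L_0),\\
|X_t(x+z)-X_T(x+z)|&\le1/n\qquad\qquad\quad\ (y\ge3).
\end{align*}

We claim that $\PP(\Omega_n^c)\le\exp(-\theta^{-2/3})$ if $\theta$ is small and $\Lambda$ is large in terms of $n$. By Lemma~\ref{lem:geometry}, the first space-time region is covered by a number of tubes $\{z_t(\cD_t)\}$ that depends only on $n$ and $\delta$. Each surrounds a $\delta/2$-regular characteristic with velocity $v(1+O(n/\Lambda))$. Apply Proposition~\ref{prop:local} to each tube. Until one of their stopping times, Harnack's inequality gives $|\Im G_t(x+z)|\le C_n|v|$ for $|z|\le n+1$ and $y\ge2$. So on this time window the stopped martingale $X$ has jumps and bracket $O_n(\theta)$, and Lemma~\ref{lem:holo} applies. This proves the claim.

It suffices to show that, for some $n$, conclusions (1) and (2) hold on $\Omega_n$ when $\theta$ is small and $\Lambda$ is large. If not, there is a sequence of data with $\theta\to0$ and $\Lambda/n\to\infty$, and of outcomes in $\Omega_n$, $n\to\infty$, for which they fail. We may assume that $\kappa$ converges.

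Put $\omega:=(1+aT)v/\phi(x)$. By Definition~\ref{def:regular}(3) and \eqref{scales},
\[
\frac{K_t(x+z)}{\omega}=(1+o(1))\,\frac{U_t(x+z)}{v}
\]
locally uniformly. Since $\Im K_t\le0$ and $\Im v\le-\delta|v|$, this forces $\phi(x)>0$. Thus $\omega=|\omega|e^{-\mathrm i\kappa}$. Define
\[
f_s(z):=c_0\exp\Big(s\cos\kappa-\int_T^t\frac{ax+b}{1+at'}\,dt'\Big)\,|\omega|^{-z}F_t(x+z),
\]
with $c_0>0$ chosen so that $|f_0(3\mathrm i)|=1$. Then $f_s(z+1)/f_s(z)=K_t(x+z)/|\omega|$. By Lemma~\ref{lem:basic} and the definition of $\Omega_n$, locally uniformly on $y\ge3$,
\[
|f_s'/f_s+\mathrm i\kappa|\le C/y+o(1).
\]
By \eqref{itoF}, \eqref{UG} and \eqref{scales}, on the same region,
\[
\log f_s(z)-\log f_0(z)=\int_0^s\Big(\cos\kappa-\frac{f_{s'}(z+1)}{f_{s'}(z)}\Big)ds'+o(1).
\]
So, along a subsequence, $f_s(z)$ and $\log f_s(z)-\log f_0(3\mathrm i)$ converge locally uniformly on $s\le0$, $y\ge3$. By monotonicity in $|y|$ and reality, the functions $f_s$ are locally bounded on $\C$. By Vitali's theorem, they converge on all of $\C$.

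The limit satisfies the hypotheses of Lemma~\ref{lem:liouville}, so it is a multiple of $\sin\zeta$, where $\zeta=\kappa(z-u_0)-s\sin\kappa$. Hurwitz's theorem gives (1), and we may take $u_0=\lim(\ell_k-x)$.

As $z$ approaches $\ell_k$ vertically, $\Im\log F_T(z)$ tends to $\pi(k-\frac12)$. The increments of $\Im\log F$ from this point converge to those of $\arg\sin\zeta$, because the zero is simple. Finally,
\[
\arg\sin\zeta=\frac\pi2-\Re\zeta+\arg(1-e^{2\mathrm i\zeta}),
\]
and the last term is at most $2e^{-2\kappa y}$ in absolute value. This gives (2), a contradiction. The proof for $F^*$ is the same, without martingales.
\end{proof}

This proves Theorem~\ref{thm:main}(1). We record one consequence. Fix $R'$ and take $R$ large in terms of $R'$ and $\delta$. On the event of the proposition,
\begin{equation}\label{psiell}
\big|\Psi-\kappa(\ell_{k^*}-\ell^*_{k^*})\big|\le\pi\varepsilon\qquad\text{if }|\Psi|\le R'\text{ or }|\ell_{k^*}-\ell^*_{k^*}|\le R'.
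\end{equation}
Indeed, either condition bounds $|k-k^*|$, so part (1) applies with $j=k^*-k$.

\section{Fluctuations of the phase}\label{sec:phase}

Let $x_1,\dots,x_q\in J$. Denote their characteristics by $z_t^j=w_j+tv_j$, and the stopping times of Proposition~\ref{prop:local} by $\sigma_j$. By Lemma~\ref{lem:geometry},
\[
y_t/2\le\Im z_t^j\le2y_t,\qquad|z_t^i-z_t^j|\asymp|w_i-w_j|\asymp|x_i-x_j|.
\]
Let $X_t^j$ be the martingale part of $\log F_t(z_t^j)$. For $L\ge2L_0$, let $t_L$ be the time at which $y_t=L$.

\subsection{Reduction to a martingale}

\begin{lemma}\label{lem:reduce}
For each $\varepsilon>0$ there is $L$ such that, for small $\theta$ and large $\Lambda$, and for each $j$,
\[
\PP\big(\sigma_j=\infty,\ |\Psi(x_j)-\Im X^j_{t_L}|\le\varepsilon\big)\ge1-2\exp(-\theta^{-2/3}).
\]
\end{lemma}
\begin{proof}
We drop the index $j$. The process $\log F_t(z_t)-\log F_t^*(z_t)-X_t$ starts at $0$. By \eqref{itoF} and \eqref{deriv}, for $t<\sigma$ its derivative is
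\[
-(U_t-U_t^*)+v(m_t-m_t^*)+O\big(\theta|v|(y_t^{-7/4}+\Lambda^{-1})\big),
\]
with all functions evaluated at $z_t$. Put $\Delta:=\cE_t(w_0)-\cE_t^*(w_0)$, which equals $\log K_t-\log K^*_t$ at $z_t$. By \eqref{deriv} and Lemma~\ref{lem:basic},
\[
U_t-U_t^*=v\Delta+O(|v|y_t^{-3/2}),\qquad m_t-m_t^*=\Delta+O(y_t^{-7/4}).
\]
The leading terms cancel. So, on $\{\sigma=\infty\}$,
\[
\big|\log F_{t_L}(z_{t_L})-\log F^*_{t_L}(z_{t_L})-X_{t_L}\big|\le C(L^{-1/2}+\theta).
\]
Apply Proposition~\ref{prop:crystal}(2), with $R=CL$, to $F$ and to $F^*$, and subtract. The imaginary part of $\log F-\log F^*$ at this point equals $\Psi+O(e^{-cL})$, up to an arbitrarily small error. Take $L$ large.
\end{proof}

Define
\[
\Sigma_t^{ij}:=\log\frac{\Lambda}{y_t+|x_i-x_j|}.
\]
The kernel $1/(y+|u-u'|)$ is positive definite, being a mixture of the kernels $e^{-s|u-u'|}$. So $\sum\xi_i\xi_j\Sigma_t^{ij}$ is nondecreasing in $t$ for real $\xi$.

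\begin{lemma}\label{lem:exp}
Fix $q$. Let $\xi\in\C^q$ with $|\xi|\le2\theta^{-1/2}$, and let $\tau\le\min\{t_L,\sigma_1,\dots,\sigma_q\}$ be a stopping time. There is a continuous process $A_t(\xi)$ such that
\[
\E\exp\Big(\sum_j\xi_j\Im X_\tau^j-A_\tau(\xi)\Big)=1,\qquad A_\tau(\xi)=\frac\theta4\sum_{i,j}\xi_i\xi_j\Sigma_\tau^{ij}+O_q(\theta|\xi|^2).
\]
\end{lemma}
\begin{proof}
Let $\chi_t(\ell)$ be the jump of $\sum\xi_j\Im X^j$ caused by a jump at $\ell$, and set
\[
A_t:=\theta^{-1}\int_0^t\!\!\int(e^{\chi_s}-1-\chi_s)\,d\nu_s\,ds.
\]
The exponential is then a local martingale. It is a true martingale up to $\tau$, since jumps and brackets are bounded by \eqref{ImG}. By Lemma~\ref{lem:ito},
\[
A_t=\frac\theta2\sum_{i,j}\xi_i\xi_j\int_0^t\!\!\int\Im\frac1{z_s^i-\ell}\,\Im\frac1{z_s^j-\ell}\,\nu_s(d\ell)\,ds+O_q\big(\theta^2(|\xi|^2+|\xi|^3)\big).
\]
Here we used that $\int|z_s^j-\ell|^{-3}d\nu_s\le C|v|y_s^{-2}$, whose time integral is bounded. The error is $O_q(\theta|\xi|^2)$. The inner integral equals
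\[
\frac12\Re\left[\frac{\overline{G_s(z^j_s)}-G_s(z^i_s)}{z^i_s-\bar z^j_s}-\frac{G_s(z^j_s)-G_s(z^i_s)}{z^i_s-z^j_s}\right].
\]

By \eqref{UG}, $G_s(z_s^j)=v_j+O(|v|y_s^{-3/4})-(az_s^j+b)/(1+as)$. So the first quotient equals
\[
\frac{\bar v_j-v_i}{z_s^i-\bar z_s^j}+O\big(|v|(y_s^{-7/4}+\Lambda^{-1})\big).
\]
The main term is $-\partial_s\log(z_s^i-\bar z_s^j)$. The real part of its integral over $[0,t]$ is $\Sigma_t^{ij}+O(1)$.

The second quotient is $O(|v|(y_s^{-7/4}+\Lambda^{-1}))$. If $|w_i-w_j|\le cy_s$, this follows from \eqref{deriv}. Otherwise $|z_s^i-z_s^j|\ge cy_s$, and it follows from the formula for $G_s(z^j_s)$ and the bound $|v_i-v_j|\le C|w_i-w_j|/T$. By \eqref{scales}, all these errors have bounded time integrals.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Let $\xi\in\R^q$ be bounded, let $\tau=\min\{t_L,\sigma_1,\dots,\sigma_q\}$, and put $S:=\frac\theta4\sum\xi_i\xi_j\Sigma^{ij}_{t_L}$. Lemma~\ref{lem:exp}, applied to $\mathrm i\xi$, gives
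\[
e^{-S}=\E\Big[\exp\Big(\mathrm i\sum_j\xi_j\Im X_\tau^j\Big)\exp\big(-A_\tau(\mathrm i\xi)-S\big)\Big].
\]
By the monotonicity of $\Sigma_t$, the last factor is always bounded. It equals $1+O(\theta)$ when $\tau=t_L$, and this event has probability $1-o(1)$. By Lemma~\ref{lem:reduce},
\[
\E\exp\Big(\mathrm i\sum_j\xi_j\Psi(x_j)\Big)=e^{-S}+O(\varepsilon)+o(1).
\]
Replacing $L$ by $1$ in $S$ changes it by $O(\theta\log L)=o(1)$. Since $\varepsilon$ is arbitrary, the claim follows.

\subsection{Proof of Theorem~\ref{thm:main}(3)}

Suppose first that $\theta\log^2\Lambda\to0$. Take $O(\Lambda)$ points $x_j$ forming a grid of mesh at most $1$ in $J$. Since $\Lambda\le\exp(\theta^{-1/2})$, the events of Proposition~\ref{prop:crystal} and Lemma~\ref{lem:reduce} hold at all of them with probability $1-o(1)$. The martingale $X^j$, stopped at $t_L\wedge\sigma_j$, has jumps $O(\theta)$ and bracket $O(\theta\log\Lambda)$. By \eqref{bernstein}, it exceeds $\varepsilon$ with probability at most
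\[
C\exp\big(-c\varepsilon^2/(\theta\log\Lambda)\big)=o(1/\Lambda).
\]
So $\max_j|\Psi(x_j)|\le2\varepsilon$ with probability $1-o(1)$. Every zero $\ell_i^*\in J$ has $i=k^*(x_j)$ or $i=k^*(x_j)+1$ for some $j$. Now \eqref{psiell} and Proposition~\ref{prop:crystal}(1) give $\max|\ell_i-\ell_i^*|\le C\varepsilon$.

\smallskip

Conversely, suppose that the maximum tends to $0$ in probability. By \eqref{psiell}, $\Psi(x)\to0$, and so $\theta\log\Lambda\to0$ by part (2). Assume that $\sqrt\theta\log\Lambda\ge\varepsilon_0>0$ along a subsequence. We use the second moment argument for multiplicative chaos \cite{Kah}. Put
\[
n:=\big\lfloor\exp(\varepsilon_0\theta^{-1/2}/2)\big\rfloor\le\sqrt\Lambda,\qquad x_j:=x+\frac{j\rho\Lambda}{2n}\quad(1\le j\le n).
\]
The events of Proposition~\ref{prop:crystal} and Lemma~\ref{lem:reduce} hold at all these points with probability $1-o(1)$. In particular, by \eqref{psiell} and our hypothesis,
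\begin{equation}\label{contra}
\max_j|\Psi(x_j)|\to0\quad\text{in probability.}
\end{equation}

Let $\sigma:=\min_j\sigma_j$ and $\tau:=t_{\Lambda/n}\wedge\sigma$. Let $Z_j$ be the exponential of Lemma~\ref{lem:exp} for the single point $x_j$ and $\xi=\theta^{-1/2}$. Then $\E Z_j=1$. The same lemma for two points shows that $Z_iZ_j$ is a positive variable of mean one times $\exp(\frac12\Sigma_\tau^{ij}+O(1))$. Hence, with constants that may depend on $\rho$,
\[
\E Z_iZ_j\le C\Big(\frac n{1+|i-j|}\Big)^{1/2},\qquad\E\Big(\frac1n\sum_jZ_j\Big)^2\le C.
\]
By the Paley--Zygmund inequality, $\max_jZ_j\ge1/2$ with probability at least some $c>0$. If also $\sigma=\infty$, then
\[
\max_j\Im X_\tau^j\ge\sqrt\theta\,\big(\tfrac14\log n-C\big)=\varepsilon_0/8-o(1).
\]
Let $j_*$ be the first maximizing index. It is known at time $\tau$. So the increment of $X^{j_*}$ between $\tau$ and $t_L\wedge\sigma$ has second moment $O(\theta\log\Lambda)=o(1)$. By Lemma~\ref{lem:reduce} with $\varepsilon=\varepsilon_0/100$, we get $\Psi(x_{j_*})\ge\varepsilon_0/10$ with probability at least $c/2$. This contradicts \eqref{contra} and completes the proof of Theorem~\ref{thm:main}. \qed

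\section{Application to pure Jack measures and non-intersecting walks}\label{sec:examples}

\subsection{Proof of Theorem~\ref{thm:pure}}

By Lemma~\ref{lem:law} and Proposition~\ref{prop:mean}, we may take $\la(0)=\emptyset$. Then $U_0(w)=\phi(w)/w$, and the equation $z_T(w)=x$ reads
\[
(1+aT)w^2+(bT-x)w+T\phi(0)=0.
\]
It has a root $w_0\in\C^+$ exactly when $x$ is in the bulk, and $\Lambda\asymp\gamma$ for $x\in I$. The left-hand side equals $T\phi(x)$ at $w=x$. Therefore
\[
(1+aT)|x-w_0|^2=T\phi(x),\qquad x-\Re w_0=\frac{x+T\phi'(x)}{2(1+aT)}.
\]
Since $v=(x-w_0)/T$, this gives \eqref{kappa}, and also $\phi(x)>0$. Moreover,
\[
1+tU_0'(w_0)=1+at-t\phi(0)/w_0^2
\]
cannot vanish for $0\le t\le T$, because $w_0^2$ is not a positive real number. The conditions of Definition~\ref{def:regular} are invariant under rescaling by $\gamma$. By compactness, all points of $I$ are $\delta$-regular for one $\delta$.

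Next, $\sqrt\theta\,(\log N-\log\Lambda)=\sqrt\theta\,(\log(1/\theta)+O(1))\to0$. So $\Lambda$ may be replaced by $N$ in all the thresholds.

Part (1) is Theorem~\ref{thm:main}(1). Part (2) follows from Theorem~\ref{thm:main}(3): the interval $I$ contains one interval of the form $J$ and is covered by boundedly many of them. By Theorem~\ref{thm:main}(2), uniformly for bounded $\xi$,
\[
\E e^{\mathrm i\xi\Psi(x)}=\exp\big(-\tfrac14\xi^2\theta\log N\big)+o(1).
\]
Together with \eqref{psiell}, this gives (3).

Finally, suppose that $\theta\log N\to\infty$. Taking $\xi\in2\Z$ shows that $\Psi$, and hence $\Phi$, is asymptotically uniform modulo $\pi$. By Proposition~\ref{prop:crystal}(1), $\kappa(\ell_k-x)$ is then asymptotically uniform on $[0,\pi]$. Taking $\xi$ of order $(\theta\log N)^{-1/2}$ and using $\Psi=\pi(k-k^*)+O(1)$ gives the Gaussian limit in (4). \qed

\subsection{General initial conditions}

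For macroscopic initial data, regularity only asks that $x$ be in the bulk.

\begin{proposition}
Consider the Gorin--Shkolnikov process, and fix $C_0>1$. Suppose that $\la_1(0)\le C_0\gamma$, $T\le C_0\gamma$ and $-C_0\gamma\le x\le\gamma-\gamma/C_0$. Suppose also that $x=z_T(w_0)$ with $\Im w_0\ge\gamma/C_0$. Then $(T,x)$ is $\delta$-regular for some $\delta=\delta(C_0)$, and $\Lambda\asymp\gamma$. In particular, in the regime \eqref{regime} the thresholds near $x$ are again $\theta\asymp\log^{-2}N$ and $\theta\asymp\log^{-1}N$.
\end{proposition}
\begin{proof}
Here $U_0=G_0-1$, and $\nu_0$ has mass $\gamma$ and support in $[-C_0\gamma,\gamma]$. So $|v|\le1+C_0$, $|\Im v|=\Lambda/T\ge C_0^{-2}$, and $|w_0|=O(\gamma)$. This gives $\Lambda\asymp\gamma$ and conditions (1) and (3) of Definition~\ref{def:regular}. Since $x$ is real, $T\int|w_0-\ell|^{-2}\nu_0(d\ell)=1$. Hence
\[
\Re\big(1+tU_0'(w_0)\big)=1-\frac tT+t\int\frac{2\Lambda^2}{|w_0-\ell|^4}\,\nu_0(d\ell)\ge\min\Big\{1,\ \inf_{\ell\in\operatorname{supp}\nu_0}\frac{2\Lambda^2}{|w_0-\ell|^2}\Big\}.
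\]
The right-hand side is bounded below, which is condition (2).
\end{proof}

\begin{thebibliography}{CDM}

\bibitem[AMR]{AMR} Y.~Ameur, F.~Marceca and J.~L.~Romero, \emph{Gaussian beta ensembles: the perfect freezing transition and its characterization in terms of Beurling--Landau densities}, arXiv:2205.15054.

\bibitem[BS]{BS} L.~Bogachev and Z.~Su, \emph{Gaussian fluctuations of Young diagrams under the Plancherel measure}, Proc. R. Soc. A \textbf{463} (2007).

\bibitem[BGG]{BGG} A.~Borodin, V.~Gorin and A.~Guionnet, \emph{Gaussian asymptotics of discrete $\beta$-ensembles}, Publ. Math. IHÉS \textbf{125} (2017).

\bibitem[BO]{BO} A.~Borodin and G.~Olshanski, \emph{Markov processes on partitions}, Probab. Theory Related Fields \textbf{135} (2006).

\bibitem[CD1]{CD1} C.~Cuenca and M.~Dołęga, \emph{Discrete $N$-particle systems at high temperature through Jack generating functions}, arXiv:2502.13098.

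\bibitem[CD2]{CD2} C.~Cuenca and M.~Dołęga, \emph{Crystallization of discrete $N$-particle systems at high temperature}, arXiv:2510.23496.

\bibitem[CDM]{CDM} C.~Cuenca, M.~Dołęga and A.~Moll, \emph{Universality of global asymptotics of Jack-deformed random Young diagrams at varying temperatures}, arXiv:2304.04089.

\bibitem[DS]{DS} M.~Dołęga and P.~Śniady, \emph{Gaussian fluctuations of Jack-deformed random Young diagrams}, Probab. Theory Related Fields \textbf{174} (2019).

\bibitem[DLP]{DLP} C.~Dworaczek Guera, G.~Lambert and L.~Peilen, \emph{Mesoscopic transition for $\beta$-ensembles at intermediary temperature}, arXiv:2609.25301.

\bibitem[DZ]{DZ} K.~Dzhaparidze and J.~H.~van Zanten, \emph{On Bernstein-type inequalities for martingales}, Stochastic Process. Appl. \textbf{93} (2001).

\bibitem[GoH]{GoH} V.~Gorin and J.~Huang, \emph{Dynamical loop equation}, Ann. Probab. \textbf{52} (2024).

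\bibitem[GS]{GS} V.~Gorin and M.~Shkolnikov, \emph{Multilevel Dyson Brownian motions via Jack polynomials}, Probab. Theory Related Fields \textbf{163} (2015).

\bibitem[GuH]{GuH} A.~Guionnet and J.~Huang, \emph{Rigidity and edge universality of discrete $\beta$-ensembles}, Comm. Pure Appl. Math. \textbf{72} (2019).

\bibitem[Gus]{Gus} J.~Gustavsson, \emph{Gaussian fluctuations of eigenvalues in the GUE}, Ann. Inst. H. Poincaré Probab. Statist. \textbf{41} (2005).

\bibitem[Hör]{Hor} L.~Hörmander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem[Hua]{Hua} J.~Huang, \emph{$\beta$-nonintersecting Poisson random walks: law of large numbers and central limit theorems}, Int. Math. Res. Not. (2021).

\bibitem[HL]{HL} J.~Huang and B.~Landon, \emph{Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials}, Probab. Theory Related Fields \textbf{175} (2019).

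\bibitem[HXX]{HXX} J.~Huang, S.~Xu and Y.~Xu, \emph{Dynamical edge universality and the Airy$_\beta$ line ensemble}, arXiv:2611.25364.

\bibitem[Kah]{Kah} J.-P.~Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Québec \textbf{9} (1985).

\bibitem[Ker]{Ker} S.~Kerov, \emph{Anisotropic Young diagrams and Jack symmetric functions}, Funct. Anal. Appl. \textbf{34} (2000).

\bibitem[Kil]{Kil} R.~Killip, \emph{Gaussian fluctuations for $\beta$ ensembles}, Int. Math. Res. Not. (2008).

\end{thebibliography}

\end{document}
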